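\documentclass[journal, 12pt, onecolumn, draftclsnofoot]{IEEEtran}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{cite}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{pgfplots}
\pgfplotsset{compat=1.14}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EX}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Pe}{P_{\!\rm e}}
\newcommand{\Dinf}{\underline{D}}
\newcommand{\Dsup}{\overline{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\allowdisplaybreaks

\title{Fractional Degrees of Freedom\\ under Mismatched Decoding}
\author{Claude}
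\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article studies the mismatch capacity of linear Gaussian channels at high signal-to-noise ratio, when the nearest neighbor metric is built from an incorrect channel matrix and decoding is either maximum metric or stochastic.
For the complex channel with a fixed phase error $\varphi\in(0,\pi/2)$, the capacity pre-log is shown to lie strictly between $1/2$, the value of real signaling, and $1$, the value of matched decoding.
It is at most $\pi/(\pi+2\varphi)$ and at least $(1-\sin\varphi)/(1+\sin\varphi)$, so a small phase error costs a fraction of a degree of freedom of the order of the error itself.
The converse holds for all codes and rests on the rank of a matrix of holomorphic polynomials. The lower bounds use self-similar codes that only require a bound on the phase error.
For multiple-antenna channels whose mismatch has a positive definite symmetric part, the full multiplexing gain is retained if and only if the mismatch is symmetric, and more than half of it is always retained.
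\end{abstract}

\section{Introduction}
A receiver that decodes with a fixed and incorrect channel model supports a highest reliable rate known as the mismatch capacity \cite{MKLS,CN,Foundations}. This quantity has been determined in few cases. Its standard lower bounds are the generalized mutual information and the LM rate, which can be improved by product-space and multi-user constructions \cite{CN,Lapidoth,SMG,SBach}; a recent account is given in \cite{Scarlett26}. Single-letter upper bounds were found only in the last few years \cite{KG,SBmulti,SBgenie}.

Molina and Guill\'en i F\`abregas \cite{MG} studied the same problem for the stochastic decoder of \cite{LLD}, which draws a message with probability proportional to its metric. They proved a general capacity formula and showed that the product-space LM rate is tight for discrete memoryless channels. Their symmetric examples have a single-letter solution. In their ternary example, where the metric is a rotated version of the channel, multi-letter codes do better and the capacity is left open.

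This work examines rotation in its most familiar form. Consider the complex Gaussian channel
\begin{equation}\label{eq:scalar}
	Y=e^{i\varphi}X+Z,\qquad 0<\varphi<\frac{\pi}{2},
\end{equation}
with input power $P$ and unit noise variance per real dimension. The decoder ignores the phase error and uses the nearest neighbor metric. Rates of Gaussian ensembles under this type of mismatch have been studied since \cite{MKLS}; see \cite{LS,WSS,HSMM} for fading, multiple-antenna and intersymbol interference channels. Circularly symmetric Gaussian codes of constant energy achieve
\begin{equation}\label{eq:LM}
	\log\Big(1+\frac{P\cos^2\varphi}{2+P\sin^2\varphi}\Big),
\end{equation}
which stays bounded as $P\to\infty$. Real codes of constant energy avoid the self-interference and achieve $\frac12\log(1+P\cos^2\varphi)$. The matched capacity is $\log(1+P/2)$. The pre-log, that is, the coefficient of $\log P$ in the mismatch capacity, is therefore between $1/2$ and $1$. To our knowledge, neither end of this interval has been ruled out before.

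We rule out both. For the maximum metric decoder and for the stochastic decoder with any tilting, the lower and upper pre-logs of \eqref{eq:scalar} satisfy
\begin{equation}\label{eq:main}
	\frac12<d(\varphi)\le\Dinf\le\Dsup\le\frac{\pi}{\pi+2\varphi}<1,
\end{equation}
where, for an absolute constant $c_0>0$,
\begin{equation}\label{eq:dphi}
	d(\varphi)\triangleq\max\Big\{\frac{1-\sin\varphi}{1+\sin\varphi},\ \frac12+c_0\cos^2\varphi\Big\}.
\end{equation}
For instance, an error of $5^\circ$ leaves between $0.83$ and $0.95$ degrees of freedom. The bounds are shown in Fig.~\ref{fig:prelog}. They agree as $\varphi\to0$ and as $\varphi\to\pi/2$, and they show that the loss is of order $\varphi$ for small $\varphi$. They do not agree in between, and the exact pre-log remains open.

\begin{figure}\centering
\begin{tikzpicture}\small
\begin{axis}[height=7.5cm,width=9.5cm,
	xlabel={Phase error $\varphi$ [degrees]},ylabel={Pre-log},
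	xmin=0,xmax=90,ymin=0.4,ymax=1.02,xtick={0,15,30,45,60,75,90},
	legend pos=north east,legend cell align=left,samples=100]
	\addplot[blue,thick,domain=0:90]{180/(180+2*x)};
	\addlegendentry{Converse}
	\addplot[red,dashed,thick,domain=0:19.47]{(1-sin(x))/(1+sin(x))};
	\addlegendentry{Tree codes}
	\addplot[black,dotted,thick,domain=0:90]{0.5};
	\addlegendentry{Real signaling}
\end{axis}
\end{tikzpicture}
\caption{Bounds on the pre-log of the channel \eqref{eq:scalar}. The pre-log is strictly above the dotted line for every $\varphi<90^\circ$. Circularly symmetric Gaussian codes have pre-log zero for every $\varphi>0$.}
\label{fig:prelog}
\end{figure}

The proofs draw on several older ideas. Bounding the size of a code by the rank of a matrix of polynomials goes back to the absolute bound for spherical codes \cite{DGS} and to the bound of Haemers on zero-error capacity \cite{Haemers}; the version for approximately diagonal matrices is discussed in \cite{Alon}. The dependence of polynomial approximation on the angle of a corner is classical \cite{Szego}. Our first code is a superposition code \cite{SMG,SBach} with many layers, whose mutually orthogonal increments resemble those used for spherical spin glasses \cite{Subag}. Our second code uses a Koch curve together with its area integral, as in the study of horizontal fractals in the Heisenberg group \cite{BT}. The new elements are the observation that reliable decoding confines Hermitian inner products to a sector, the converse that follows from it, and the analysis of the two codes.

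\paragraph*{Notation} Logarithms are natural. The real inner product is $x\cdot x'$, the Hermitian inner product is $\ip{z}{z'}=\sum_iz_i\overline{z'_i}$, and $\|\cdot\|$ is the Euclidean norm. A matrix acts on a codeword letter by letter. The symbol $c$ denotes positive constants that do not depend on the block length or the power and may change from line to line. A set is $\delta$-separated if its points are at distance at least $\delta$ from each other. Comparing volumes, such a set in $\RR^N$ has at most $(1+2R/\delta)^N$ points in a ball of radius $R$. In particular, for each of its points $x$ and each integer $i\ge1$,
\begin{equation}\label{eq:shell}
	\big|\{x'\colon i\delta\le\|x'-x\|<(i+1)\delta\}\big|\le(5i)^N.
\end{equation}
A maximal $\delta$-separated subset of a set covers that set with balls of radius $\delta$.

\paragraph*{Paper organization} Section~\ref{sec:prelim} sets up the multiple-antenna model and lists the results. Section~\ref{sec:main} proves the converse and achievability theorems. Section~\ref{sec:cases} applies them to specific channels. The appendices contain the polynomial used in the converse and the two code constructions.

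\section{Preliminaries and Contributions}\label{sec:prelim}
We consider the real memoryless channel $Y=HX+Z$ in $\RR^m$, with standard Gaussian noise $Z$. The decoder assumes an invertible matrix $G$ in place of $H$ and uses the metric $q(x,y)=\exp(-\frac12\|y-Gx\|^2)$ on blocks $x,y\in\RR^{mn}$.

\begin{definition}\label{def:code}
	An $(n,M,P)$-code is a list of $M$ codewords $x\in\RR^{mn}$ with $\|x\|^2\le nP$, used with equal probabilities. For $0<\alpha<\infty$, the stochastic decoder with tilting $\alpha$ selects a codeword $x$ with probability proportional to $q(x,y)^\alpha$. The value $\alpha=\infty$ denotes the maximum metric decoder with ties broken uniformly.
\end{definition}

\begin{definition}\label{def:cap}
	The mismatch capacity $C_\alpha(P)$ is the supremum of $\liminf_{n\to\infty}\frac1n\log M_n$ over sequences of $(n,M_n,P)$-codes whose average error probability vanishes. The lower and upper pre-logs are
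	\begin{equation}
		\Dinf\triangleq\liminf_{P\to\infty}\frac{C_\alpha(P)}{\log P},\qquad
		\Dsup\triangleq\limsup_{P\to\infty}\frac{C_\alpha(P)}{\log P}.
	\end{equation}
\end{definition}

Throughout, $\alpha\in(0,\infty]$ is fixed and arbitrary. Taking $Gx$ as the input changes the power constraint by at most a constant factor, which affects none of our bounds. We may thus assume that $G$ is the identity and that the channel matrix is the \emph{mismatch} $A\triangleq HG^{-1}$. Write $A=S+K$, with $S$ symmetric and $K$ antisymmetric. We assume that $S$ is positive definite. This holds whenever $A$ differs from the identity by less than one in operator norm. The matched pre-log is then $m/2$.

\begin{definition}\label{def:phases}
	Let $\pm it_1,\dots,\pm it_p$, with $t_1\ge\dots\ge t_p>0$, be the nonzero eigenvalues of the antisymmetric matrix $S^{-1/2}KS^{-1/2}$. The phase errors of $A$ are the angles $\varphi_k\triangleq\arctan t_k$.
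\end{definition}

The channel \eqref{eq:scalar} has $m=2$, $p=1$ and $\varphi_1=\varphi$. The normal form of an antisymmetric matrix gives linear coordinates $(z_1,\dots,z_p,r)\in(\CC^n)^p\times\RR^{(m-2p)n}$ for a block $x$, in which
\begin{equation}\label{eq:normal}
	\|x\|_S^2\triangleq x\cdot Sx=\sum_{k=1}^p\|z_k\|^2+\|r\|^2,\qquad
	Kx\cdot x'=\sum_{k=1}^pt_k\Im\ip{z_k}{z'_k}.
\end{equation}
Suppose that $x$ is sent, and let $x'$ be another codeword. Expanding the squares gives
\begin{equation}\label{eq:llr}
	\log\frac{q(x',Y)}{q(x,Y)}=Z\cdot(x'-x)+\mu(x,x'),
\end{equation}
where, with $\psi(x)\triangleq\frac12(\|x\|_S^2-\|x\|^2)$,
\begin{equation}\label{eq:mu}
	\mu(x,x')\triangleq\sum_{k=1}^pt_k\Im\ip{z_k}{z'_k}-\frac12\|x-x'\|_S^2+\psi(x')-\psi(x).
\end{equation}
The terms in $\psi$ can be removed at no cost in rate by passing to a subcode. The first term cannot, and it leads to the following packing problem.

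\begin{definition}\label{def:adm}
	A set $\Bc\subset\CC^n$ is $(\varphi,L)$-admissible if it is $\sqrt n$-separated and all $z,z'\in\Bc$ satisfy $\|z\|^2\le nL$ and
	\begin{equation}\label{eq:adm}
		\tan\varphi\,\big|\Im\ip{z}{z'}\big|\le\frac12\|z-z'\|^2.
	\end{equation}
	A number $d$ is $\varphi$-attainable if there is a constant $c$ such that, for every $L\ge1$ and all large $n$, some $(\varphi,L)$-admissible set has $\log|\Bc|\ge n(d\log L-c)$.
\end{definition}

\subsection{Technical Contributions}
\begin{enumerate}
	\item \textit{Converse}. Theorem~\ref{th:conv} shows that
	\begin{equation}
		\Dsup\le\frac m2-\max_{1\le j\le p}\frac{2j\varphi_j}{\pi+2\varphi_j}.
	\end{equation}
	No structure is assumed for the code.

	\item \textit{Achievability}. Theorem~\ref{th:ach} shows that, with $d(\cdot)$ as in \eqref{eq:dphi},
	\begin{equation}
		\Dinf\ge\frac m2-\sum_{k=1}^p\big(1-d(\varphi_k)\big).
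	\end{equation}

	\item \textit{Full multiplexing gain}. Corollary~\ref{cor:full} shows that the pre-log is $m/2$ if and only if $A$ is symmetric, and that it always exceeds $m/4$.

	\item \textit{Unknown and vanishing phase errors}. Proposition~\ref{prop:univ} shows that one code serves all phase errors up to a given size. A phase error that vanishes as $P\to\infty$, however slowly, therefore costs no degrees of freedom.
\end{enumerate}

\section{Probability of Error and Capacity}\label{sec:main}
Let $\Pe(x)$ denote the error probability when the codeword $x$ is sent. Both theorems start from the following pairwise bounds, in which $x'$ ranges over the codewords of the other messages.

\begin{lemma}\label{lem:pair}
	The following hold for every code:
	\begin{enumerate}[label=\roman*)]
		\item If $\Pe(x)<\frac14$, then $\mu(x,x')<0$ for every $x'$.
		\item For every finite $\sigma\in(0,\alpha]$,
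		\begin{equation}\label{eq:union}
			\Pe(x)\le\sum_{x'}\exp\Big(\sigma\mu(x,x')+\frac{\sigma^2}{2}\|x-x'\|^2\Big).
		\end{equation}
	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $\Lambda(x')$ denote the random variable in \eqref{eq:llr}. If $\mu(x,x')\ge0$, then $\Lambda(x')\ge0$ with probability at least $\frac12$. On this event the decoder selects $x$ with probability at most $\frac12$, which proves i).

	For finite $\alpha$, the error probability given the noise is at most
	\begin{equation}
		\min\Big\{1,\sum_{x'}e^{\alpha\Lambda(x')}\Big\}\le\sum_{x'}\min\big\{1,e^{\alpha\Lambda(x')}\big\}\le\sum_{x'}e^{\sigma\Lambda(x')}.
	\end{equation}
	The last sum is also an upper bound for $\alpha=\infty$, since an error then requires $\Lambda(x')\ge0$ for some $x'$. Averaging over the noise proves ii).
\end{proof}

\subsection{Converse}
For vectors of equal energy $E$, condition \eqref{eq:adm} says that $E-\ip{z}{z'}$ belongs to the sector
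\begin{equation}
	\mathcal{S}_\varphi\triangleq\{v\in\CC\colon\tan\varphi\,|\Im v|\le\Re v\}.
\end{equation}
Without a phase error this sector would be a half-plane. A polynomial that is large at the origin and small on a half-disc of radius $T$ needs a degree of order $T$. At the corner of a narrower sector, a lower degree is enough.

\begin{lemma}\label{lem:poly}
	Let $0<\varphi<\frac\pi2$ and $\beta\triangleq1+\frac{2\varphi}{\pi}$. There are constants $v_0\in(0,1]$ and $c_1>0$, depending only on $\varphi$, with the following property. For every $T\ge1$ there is a polynomial $f$ of degree at most $9T^{1/\beta}$ such that
	\begin{align}
		|f(v)|&\ge\tfrac12&&\text{if }\ |v|\le v_0,\label{eq:f1}\\
		|f(v)|&\le c_1/|v|&&\text{if }\ v\in\mathcal{S}_\varphi\ \text{ and }\ 0<|v|\le T.\label{eq:f2}
	\end{align}
\end{lemma}
\begin{proof}
	See Appendix~\ref{app:poly}.
\end{proof}

A polynomial in $\ip{z}{z'}$ is holomorphic in $z$. It thus involves $N$ variables rather than $2N$, and this gives the next covering bound.

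\begin{proposition}\label{prop:cover}
	Let $0<\varphi<\frac\pi2$ and $E,\rho>0$, and set $T\triangleq1+E/\rho$. Let $\Bc\subset\CC^N$ be a finite set such that all $z,z'\in\Bc$ satisfy $\|z\|^2\le E$ and
	\begin{equation}\label{eq:slack}
		\tan\varphi\,\big|\Im\ip{z}{z'}\big|\le\frac12\|z-z'\|^2+\rho.
	\end{equation}
	Then $\Bc$ is covered by at most $T\,(52\,T^{1/\beta})^N$ balls of radius $\sqrt{c_2\rho}$, where $c_2\triangleq80c_1/v_0$.
\end{proposition}
\begin{proof}
	Split $\Bc$ into at most $T$ shells of the form $E_0-\rho<\|z\|^2\le E_0$, with $0\le E_0\le E$. Let $\Bc'$ be a maximal $\delta$-separated subset of one shell, where $\delta^2=c_2\rho$. It suffices to show that $|\Bc'|\le(52\,T^{1/\beta})^N$.

	For $z,z'\in\Bc'$, define
	\begin{equation}
		v(z,z')\triangleq\frac{v_0}{2\rho}\big(E_0+\rho-\ip{z}{z'}\big).
	\end{equation}
	Then $|v(z,z')|\le T$ and $|v(z,z)|\le v_0$. Since $\|z\|^2$ and $\|z'\|^2$ are at most $E_0$,
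	\begin{equation}\label{eq:Rev}
		\Re v(z,z')\ge\frac{v_0}{2\rho}\Big(\frac12\|z-z'\|^2+\rho\Big).
	\end{equation}
	Together with \eqref{eq:slack}, this shows that $v(z,z')\in\mathcal{S}_\varphi$.

	Let $f$ be the polynomial of Lemma~\ref{lem:poly}, and consider the matrix $Q(z,z')\triangleq f(v(z,z'))^{2N}$ indexed by $\Bc'$. If $\|z-z'\|\ge i\delta$, then \eqref{eq:f1}, \eqref{eq:f2} and \eqref{eq:Rev} give
	\begin{equation}
		\frac{|Q(z,z')|}{|Q(z,z)|}\le\Big(\frac{8c_1\rho}{v_0\|z-z'\|^2}\Big)^{2N}\le(10i^2)^{-2N}.
	\end{equation}
	Using \eqref{eq:shell} in $\RR^{2N}$, we obtain
	\begin{equation}
		\sum_{z'\ne z}\frac{|Q(z,z')|}{|Q(z,z)|}\le\sum_{i\ge1}(2i)^{-2N}\le\frac{\pi^2}{24}<1.
	\end{equation}
	Hence $Q$ is strictly diagonally dominant, and its rank is $|\Bc'|$.

	On the other hand, each column of $Q$ is the restriction to $\Bc'$ of a polynomial in the $N$ complex coordinates of $z$, of degree at most $2Nk$ with $k=\deg f$. Therefore
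	\begin{equation}
		|\Bc'|\le\binom{N+2Nk}{N}\le\big(e(1+2k)\big)^N\le(52\,T^{1/\beta})^N.
	\end{equation}
\end{proof}

We can now bound the capacity.

\begin{theorem}\label{th:conv}
	There is a constant $c$, depending only on $A$, such that for all $P>0$, all $\alpha\in(0,\infty]$ and all $1\le j\le p$,
	\begin{equation}\label{eq:conv}
		C_\alpha(P)\le\Big(\frac m2-\frac{2j\varphi_j}{\pi+2\varphi_j}\Big)\log(1+P)+c.
	\end{equation}
\end{theorem}
\begin{proof}
	Consider an $(n,M,P)$-code with average error probability at most $\frac1{10}$. Call a codeword good if $\Pe(x)<\frac14$. By Markov's inequality, at least $M/2$ codewords are good. Applying Lemma~\ref{lem:pair} to both orders of a pair of good codewords gives
	\begin{equation}\label{eq:twosided}
		\Big|\sum_{k=1}^pt_k\Im\ip{z_k}{z'_k}+\psi(x')-\psi(x)\Big|\le\frac12\|x-x'\|_S^2.
	\end{equation}
	We divide the good codewords into groups of diameter at most $c\sqrt n$, and then bound the size of each group.

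	\emph{(Fixing the remaining coordinates)} Write $s\triangleq(z_{j+1},\dots,z_p,r)$. This vector lies in a ball of radius $\sqrt{cnP}$ in $\RR^{(m-2j)n}$. The ball is covered by at most $(c(1+P))^{(m-2j)n/2}$ cells of radius $\sqrt n$ whose centers lie in it. Fix a cell with center $s_0$, and let $B(s,s')\triangleq\sum_{k>j}t_k\Im\ip{z_k}{z'_k}$. Since $B$ is antisymmetric and real bilinear,
	\begin{equation}
		B(s,s')=B(s-s_0,s'-s_0)+B(s_0,s')-B(s_0,s).
	\end{equation}
	Within the cell, the first term is at most $t_1n$ in absolute value, and $\frac12\|s-s'\|^2\le2n$. The quantity $\psi(x)+B(s_0,s)$ is at most $cnP$ in absolute value. We can thus split the good codewords of the cell into at most $c(1+P)$ classes, on each of which this quantity varies by at most $n$. For two codewords of the same class, \eqref{eq:twosided} gives
	\begin{equation}\label{eq:class}
		\Big|\sum_{k\le j}t_k\Im\ip{z_k}{z'_k}\Big|\le\frac12\sum_{k\le j}\|z_k-z'_k\|^2+(3+t_1)n.
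	\end{equation}

	\emph{(Covering a class)} Let $\zeta\triangleq(\sqrt{t_1}z_1,\dots,\sqrt{t_j}z_j)\in\CC^{jn}$, so that $\|\zeta\|^2\le cnP$. Multiplying \eqref{eq:class} by $t_j$, and using $t_j\le t_k$ for $k\le j$, we get
	\begin{equation}
		\tan\varphi_j\,\big|\Im\ip{\zeta}{\zeta'}\big|\le\frac12\|\zeta-\zeta'\|^2+t_j(3+t_1)n.
	\end{equation}
	Proposition~\ref{prop:cover} applies with $N=jn$, $\rho=t_j(3+t_1)n$ and $T\le c(1+P)$. It splits the class into at most
	\begin{equation}
		c(1+P)\Big(c(1+P)^{\pi/(\pi+2\varphi_j)}\Big)^{jn}
	\end{equation}
	groups. Within a group, both $\zeta$ and $s$ vary by at most $c\sqrt n$, and so does $x$.

	\emph{(Size of a group)} Let a group contain $M'$ codewords, let $X$ be uniform on them, and let $x_0$ be one of them. Each is decoded with error probability below $\frac14$, so Fano's inequality gives
	\begin{equation}
		\frac34\log M'-\log2\le I(X;Y)\le\frac12\EX\big[\|A(X-x_0)\|^2\big]\le cn.
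	\end{equation}
	Hence $M'\le e^{cn}$.

	Multiplying the numbers of cells, classes and groups by $e^{cn}$ bounds $M/2$. Letting $n\to\infty$, the rate is at most
	\begin{equation}
		\Big(\frac{m-2j}{2}+\frac{j\pi}{\pi+2\varphi_j}\Big)\log(1+P)+c,
	\end{equation}
	which is \eqref{eq:conv}.
\end{proof}

\subsection{Achievability}
The next two lemmas provide large admissible sets. The first is effective for small phase errors. The second improves on real signaling at every angle.

\begin{lemma}\label{lem:tree}
	Let $0<\varphi<\frac\pi2$. Every $d$ with $0<d<\frac{1-\sin\varphi}{1+\sin\varphi}$ is $\varphi$-attainable.
\end{lemma}
\begin{proof}
	See Appendix~\ref{app:tree}.
\end{proof}

\begin{lemma}\label{lem:koch}
	There is an absolute constant $c_0>0$ such that $\frac12+c_0\cos^2\varphi$ is $\varphi$-attainable for every $0<\varphi<\frac\pi2$.
\end{lemma}
\begin{proof}
	See Appendix~\ref{app:koch}.
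\end{proof}

An admissible set for a slightly larger angle leaves a margin proportional to the squared distance. This margin absorbs the noise at the cost of a constant factor in power.

\begin{theorem}\label{th:ach}
	For every $\alpha\in(0,\infty]$,
	\begin{equation}\label{eq:ach}
		\Dinf\ge\frac m2-\sum_{k=1}^p\big(1-d(\varphi_k)\big).
	\end{equation}
\end{theorem}
\begin{proof}
	Fix $0<d_k<d(\varphi_k)$ for each $k$. Since $d(\cdot)$ is continuous, Lemmas~\ref{lem:tree} and~\ref{lem:koch} show that $d_k$ is $\varphi'_k$-attainable for some $\varphi'_k>\varphi_k$. Choose $\eta\in(0,1]$ with $t_k\le(1-\eta)\tan\varphi'_k$ for all $k$. Let $\lambda$ be the smallest eigenvalue of $S$, and set
	\begin{equation}
		\sigma\triangleq\min\Big\{\alpha,1,\frac{\eta\lambda}{2}\Big\},\qquad
		\kappa\triangleq\frac{4(2m+1)}{\sigma\eta},\qquad
		L\triangleq\frac{\lambda P}{\kappa(p+1)}.
	\end{equation}
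	Take $P$ large enough that $L\ge1$.

	For each $k$, let $\Bc_k$ be a $(\varphi'_k,L)$-admissible set with $\log|\Bc_k|\ge n(d_k\log L-c)$. Let $\Bc_0$ be a maximal $\sqrt n$-separated subset of the ball of radius $\sqrt{nL}$ in $\RR^{(m-2p)n}$. Comparing volumes, $|\Bc_0|\ge L^{(m-2p)n/2}$. In the coordinates \eqref{eq:normal}, consider the set
	\begin{equation}
		\sqrt\kappa\,\big(\Bc_1\times\dots\times\Bc_p\times\Bc_0\big).
	\end{equation}
	Its points satisfy $\|x\|^2\le\|x\|_S^2/\lambda\le nP$, and it is $\sqrt{\kappa n}$-separated in the norm $\|\cdot\|_S$. For fixed $P$, the values of $\psi$ on this set are covered by $O(n)$ intervals of length one. Let the code $\Cc$ consist of the points whose values fall in the most populated interval. Then
	\begin{equation}\label{eq:rate}
		\liminf_{n\to\infty}\frac1n\log|\Cc|\ge\Big(\frac{m-2p}{2}+\sum_{k=1}^pd_k\Big)\log P-c.
	\end{equation}

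	Condition \eqref{eq:adm} is invariant under scaling, so \eqref{eq:mu} gives
	\begin{equation}\label{eq:margin}
		\mu(x,x')\le1-\frac\eta2\|x-x'\|_S^2
	\end{equation}
	for all $x,x'\in\Cc$. By the choice of $\sigma$, the exponent in \eqref{eq:union} is then at most $1-\frac{\sigma\eta}{4}\|x-x'\|_S^2$. Using \eqref{eq:shell} in the norm $\|\cdot\|_S$, together with $5i\le e^{2i^2}$, we obtain
	\begin{equation}\label{eq:final}
		\Pe(x)\le e\sum_{i\ge1}(5i)^{mn}e^{-(2m+1)ni^2}\le e\sum_{i\ge1}e^{-ni^2}.
	\end{equation}
	The right-hand side vanishes as $n\to\infty$, so the rate in \eqref{eq:rate} is achievable. Letting $P\to\infty$ and then $d_k\to d(\varphi_k)$ proves \eqref{eq:ach}.
\end{proof}

\begin{corollary}\label{cor:full}
	If $A$ is symmetric, then $\Dinf=\Dsup=m/2$. Otherwise,
	\begin{equation}
		\frac m4<\Dinf\le\Dsup<\frac m2.
	\end{equation}
\end{corollary}
\begin{proof}
	The matrix $A$ is symmetric if and only if $p=0$. In that case Theorem~\ref{th:ach} meets the matched pre-log. If $p\ge1$, the upper bound follows from Theorem~\ref{th:conv}. The lower bound follows from Theorem~\ref{th:ach}, because $d(\varphi_k)>\frac12$ and $p\le m/2$.
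\end{proof}

Three comments complete the picture.
\begin{enumerate}
	\item \textit{Size of the loss}. We have $\frac{2\varphi}{\pi+2\varphi}\ge\frac\varphi\pi$ and $1-d(\varphi)\le2\varphi$. For $p\ge1$, the lost degrees of freedom therefore lie between $\frac1\pi\max_jj\varphi_j$ and $2\sum_k\varphi_k$. These two quantities differ by a factor of at most $2\pi(1+\log p)$.

	\item \textit{Stochastic decoding}. The examples in \cite{MG} show that stochastic decoding can lose rate with respect to maximum metric decoding. Here the tilting $\alpha$ enters only through the constant $\kappa$, and the pre-log bounds do not depend on it.

	\item \textit{Relation to earlier converses}. The bounds in \cite{SBgenie} compare the transmitted codeword with a competitor drawn from the same list, so that the two are exchangeable. The first term of \eqref{eq:mu} is antisymmetric and averages to zero over such a pair. The phase error in \eqref{eq:scalar} then acts only through the gain $\cos\varphi$, which does not change the pre-log. Proposition~\ref{prop:cover} uses the size of the antisymmetric term instead of its mean.
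\end{enumerate}

\section{Special Cases}\label{sec:cases}
\subsection{A Fixed Phase Error}
For the channel \eqref{eq:scalar}, Theorems~\ref{th:conv} and~\ref{th:ach} give \eqref{eq:main}. As $\varphi\to0$,
\begin{equation}
	1-2\varphi\le\Dinf\le\Dsup\le1-\frac{2}{\pi}\varphi+O(\varphi^2).
\end{equation}
As $\varphi$ increases to $\pi/2$, both pre-logs tend to $1/2$. For $\pi/2\le\varphi\le\pi$, the expansion \eqref{eq:llr} gives
\begin{equation}
	\mu(x,x')+\mu(x',x)=-\cos\varphi\,\|x-x'\|^2\ge0.
\end{equation}
By Lemma~\ref{lem:pair}, at most one codeword can then have error probability below $\frac14$, and the capacity is zero. The pre-log thus jumps from $1/2$ to $0$ at a right angle.

\subsection{Unknown and Vanishing Phase Errors}
The codes of Theorem~\ref{th:ach} do not need the value of the phase error, or even its sign.

\begin{proposition}\label{prop:univ}
	Let $0<\varphi<\frac\pi2$ and $0<d<d(\varphi)$. There is a constant $c$ such that, for all large $P$, one sequence of codes of power $P$ and rate at least $d\log P-c$ has vanishing error probability uniformly over the channels $Y=e^{i\vartheta}X+Z$ with $|\vartheta|\le\varphi$.
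\end{proposition}
\begin{proof}
	Choose $\varphi'>\varphi$ such that $d$ is $\varphi'$-attainable, and let $\eta\triangleq\cos\varphi-\sin\varphi\cot\varphi'>0$. Take a $(\varphi',P/\kappa)$-admissible set and scale it by $\sqrt\kappa$. Keep a largest subset on which $\|x\|^2$ varies by at most one. For the phase error $\vartheta$ we have $\psi(x)=\frac12(\cos\vartheta-1)\|x\|^2$, and hence
	\begin{equation}
		\mu(x,x')\le1-\frac12\big(\cos\vartheta-|\sin\vartheta|\cot\varphi'\big)\|x-x'\|^2\le1-\frac\eta2\|x-x'\|^2.
	\end{equation}
	This is \eqref{eq:margin} with the Euclidean norm, and it does not depend on $\vartheta$. The bound \eqref{eq:final} follows as before, with $\sigma$ and $\kappa$ defined for $m=2$ and $\lambda=1$.
\end{proof}

Now let the phase error $\varphi(P)$ depend on the power. By \eqref{eq:LM}, Gaussian codes stay within a bounded gap of the matched capacity only if $P\sin^2\varphi(P)$ is bounded. This is the analog of the criterion found in \cite{LS} for fading channels. If $\varphi(P)$ decays more slowly than every power of $P$, their pre-log is zero. In contrast, since $d(\varphi)\to1$ as $\varphi\to0$, Proposition~\ref{prop:univ} shows that the mismatch capacity has pre-log one whenever $\varphi(P)\to0$.

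\subsection{Further Examples}
\subsubsection{Complex multiple-antenna channels}
Let $H$ and $G$ be complex $\ell\times\ell$ matrices such that the Hermitian part of $G^\dagger H$ is positive definite. The matrix $G^\dagger H$ is congruent to $HG^{-1}$. By Corollary~\ref{cor:full} with $m=2\ell$, the full multiplexing gain $\ell$ is achievable if and only if $G^\dagger H$ is Hermitian.

\subsubsection{Parallel subcarriers}
If $A$ is diagonal with complex entries $a_1,\dots,a_\ell$ of positive real part, the phase errors are the nonzero values among $|\arg a_k|$. Errors in the estimated amplitudes cost no degrees of freedom. A phase error on any one subcarrier does, even if coding is joint across subcarriers.

\subsubsection{Crosstalk between two real channels}
Let $Y_1=X_1+\gamma X_2+Z_1$ and $Y_2=X_2+Z_2$, with $0<\gamma<2$, and let the decoder ignore the crosstalk. There is one phase error, given by $\sin\varphi_1=\gamma/2$. Hence
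\begin{equation}
	\frac{2-\gamma}{2+\gamma}\le\Dinf\le\Dsup\le\frac{\pi}{\pi+2\arcsin(\gamma/2)}.
\end{equation}
If instead the crosstalk has the same coefficient $\gamma<1$ in both directions, the mismatch is symmetric and the pre-log is one.

\appendices
\section{Proof of Lemma \ref{lem:poly}}\label{app:poly}
We use the Mittag-Leffler function $E_\beta(u)\triangleq\sum_{j\ge0}u^j/\Gamma(1+\beta j)$, with $1<\beta<2$. Fix an angle $\theta$ with $\pi\beta/2<\theta<\pi$. By \cite[Ths.~1.5 and~1.6]{Podlubny}, there is a constant $c$ such that
\begin{equation}
	|E_\beta(u)|\le
	\begin{cases}
		c\exp(\Re u^{1/\beta})+\dfrac{c}{1+|u|}&\text{if }\ |\arg u|\le\theta,\\[2mm]
		\dfrac{c}{1+|u|}&\text{if }\ \theta\le|\arg u|\le\pi.
	\end{cases}
\end{equation}
We have $\Re u^{1/\beta}\le0$ when $\pi\beta/2\le|\arg u|\le\theta$. Hence $E_\beta$ is bounded on the set $\pi\beta/2\le|\arg u|\le\pi$. Since $\pi\beta/2=\pi/2+\varphi$, this set is $-\mathcal{S}_\varphi$.

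The entire function
\begin{equation}
	F(v)\triangleq\Gamma(1+\beta)\,\frac{1-E_\beta(-v)}{v}=\sum_{j\ge0}\frac{\Gamma(1+\beta)}{\Gamma(1+\beta(j+1))}(-v)^j
\end{equation}
therefore satisfies $F(0)=1$ and $|F(v)|\le c/|v|$ on $\mathcal{S}_\varphi\setminus\{0\}$. Choose $v_0\in(0,1]$ such that $|F(v)|\ge\frac58$ for $|v|\le v_0$.

Let $f$ be the Taylor polynomial of $F$ of degree $k\triangleq\lceil e^2T^{1/\beta}\rceil\le9T^{1/\beta}$. We use $\Gamma(1+\beta)\le2$ and $\Gamma(1+y)\ge(y/e)^y$. For $|v|\le T$ and $j>k$, the $j$-th term of the series has modulus at most
\begin{equation}
	\frac{2T^j}{\Gamma(1+\beta j)}\le2\Big(\frac{eT^{1/\beta}}{\beta j}\Big)^{\beta j}\le2e^{-j}.
\end{equation}
Since $k\ge7\sqrt T$, it follows that $|F(v)-f(v)|\le2e^{-k}\le\frac{1}{8T}$ for $|v|\le T$. This proves \eqref{eq:f1}, and also \eqref{eq:f2} with $c_1=c+\frac18$.

\section{Proof of Lemma \ref{lem:tree}}\label{app:tree}
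Choose $d'$ with $d<d'<\frac{1-\sin\varphi}{1+\sin\varphi}$. Then $2\sqrt{d'}/(1+d')<\cos\varphi$. Hence, for small enough $h>0$,
\begin{equation}\label{eq:hchoice}
	\frac{\sqrt{(1-e^{-h})(1-e^{-d'h})}}{1-e^{-(1+d')h/2}}\le\cos\varphi,
\end{equation}
because the left-hand side tends to $2\sqrt{d'}/(1+d')$ as $h\to0$. Fix such an $h$ and an integer $J\ge1$.

\subsection{Construction}
Take a rooted tree of depth $J+1$. Each node of depth less than $J$ has $W\triangleq\lfloor e^{dhn}\rfloor$ children, and each node of depth $J$ has one child. Starting from the top, assign a unit vector of $\CC^n$ to every node other than the root. Given the vectors above them, these are drawn independently and uniformly from the orthogonal complement of the vectors of their ancestors. Set
\begin{equation}
	a_\ell^2\triangleq(1-e^{-h})e^{-h(\ell-1)}\quad(1\le\ell\le J),\qquad a_{J+1}^2\triangleq e^{-hJ}.
\end{equation}
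A leaf whose path carries the vectors $e_1,\dots,e_{J+1}$ is mapped to the unit vector $z\triangleq\sum_\ell a_\ell e_\ell$.

Let the paths of two leaves $z$ and $z'$ share exactly $j$ nodes below the root, with $0\le j<J$. Since $\sum_{\ell>j}a_\ell^2=e^{-hj}$, the vector $u\triangleq e^{hj/2}\sum_{\ell>j}a_\ell e_\ell$ has unit norm. By orthogonality,
\begin{equation}\label{eq:xi}
	1-\ip{z}{z'}=e^{-hj}(1-\xi),\qquad
	\xi\triangleq\sum_{k=1}^{k_0}b_k\ip{u}{e'_{j+k}},
\end{equation}
where $k_0\triangleq J-j+1$ and $b_k\triangleq e^{hj/2}a_{j+k}$. Write $g_k\triangleq|\ip{u}{e'_{j+k}}|$. Call the leaf $z$ good if, for every other leaf $z'$,
\begin{equation}\label{eq:goodleaf}
	\sum_{i=1}^kg_i^2\le1-e^{-d'hk}\qquad\text{for }\ 1\le k\le k_0.
\end{equation}

\subsection{Most leaves are good}
Given the first $j$ vectors, $e'_{j+1},\dots,e'_{j+k}$ form a uniformly random orthonormal frame in a complex space of dimension $n-j$. This frame is independent of $u$, which lies in the same space. Hence $1-\sum_{i\le k}g_i^2$ has the beta distribution with parameters $(n-j-k,k)$. Bounding its density, for $0<y<1$,
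\begin{equation}
	\Pr\Big[1-\sum_{i\le k}g_i^2\le y\Big]\le\binom{n-j-1}{k-1}y^{n-j-k}\le n^Jy^{n-J-1}.
\end{equation}
The $k$-th condition in \eqref{eq:goodleaf} depends on $z'$ only through its ancestor of depth $j+k$. For given $z$ and $j$, there are at most $W^k$ such nodes. The probability that $z$ is not good is therefore at most
\begin{equation}
	\sum_{j=0}^{J-1}\sum_{k=1}^{J+1}e^{dhnk}\,n^J\,e^{-d'hk(n-J-1)},
\end{equation}
which vanishes as $n\to\infty$ because $d<d'$. For all large $n$, some realization has at least $W^J/2$ good leaves.

\subsection{Good leaves are admissible}
Let $z$ be good. Define
\begin{equation}
	\gamma_k^2\triangleq(1-e^{-d'h})e^{-d'h(k-1)},\qquad w_k\triangleq e^{-(1-d')h(k-1)/2}.
\end{equation}
Condition \eqref{eq:goodleaf} states that $\sum_{i\le k}g_i^2\le\sum_{i\le k}\gamma_i^2$. The weights $w_k$ are positive and decreasing, so summation by parts gives
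\begin{equation}\label{eq:cs1}
	\sum_{k\le k_0}w_kg_k^2\le\sum_{k\ge1}w_k\gamma_k^2=\frac{1-e^{-d'h}}{1-e^{-(1+d')h/2}}.
\end{equation}
Next, $b_k^2=(1-e^{-h})e^{-h(k-1)}$ for $k<k_0$, and $b_{k_0}^2$ is the sum of the same expression over $k\ge k_0$. Since $1/w_k$ is increasing,
\begin{equation}\label{eq:cs2}
	\sum_{k\le k_0}\frac{b_k^2}{w_k}\le\sum_{k\ge1}\frac{(1-e^{-h})e^{-h(k-1)}}{w_k}=\frac{1-e^{-h}}{1-e^{-(1+d')h/2}}.
\end{equation}
The Cauchy--Schwarz inequality, with \eqref{eq:cs1}, \eqref{eq:cs2} and \eqref{eq:hchoice}, gives $|\xi|\le\cos\varphi$. Thus $\cos\varphi\Re\xi+\sin\varphi\,|\Im\xi|\le\cos\varphi$, that is,
\begin{equation}
	\tan\varphi\,|\Im\xi|\le1-\Re\xi.
\end{equation}
By \eqref{eq:xi}, we have $\frac12\|z-z'\|^2=e^{-hj}(1-\Re\xi)$ and $|\Im\ip{z}{z'}|=e^{-hj}|\Im\xi|$. Hence \eqref{eq:adm} holds, and $\|z-z'\|^2\ge e^{-hJ}(1-\cos\varphi)$.

Let $L_J\triangleq e^{hJ}/(1-\cos\varphi)$. After scaling by $\sqrt{nL_J}$, the good leaves form a $(\varphi,L_J)$-admissible set whose size has logarithm at least $ndhJ-o(n)$. For a general $L$, take the largest $J$ with $L_J\le L$, or a single point if there is none. Since $hJ\ge\log L-c$, the lemma follows.

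\section{Proof of Lemma \ref{lem:koch}}\label{app:koch}
Set $\epsilon\triangleq\cos\varphi/(4\cdot10^4)$ and $\nu\triangleq2+2\cos\epsilon\in(3,4)$. No attempt is made to optimize constants. For complex numbers, write $\omega(z,z')\triangleq\Im(\bar zz')$.

\subsection{The constellation}
Fix $J\ge1$, and let $(s(0),s(1),s(2),s(3))\triangleq(0,1,-1,0)$. For $0\le a<4^J$ with base-four digits $a_0,\dots,a_{J-1}$, define
\begin{equation}
	u_a\triangleq\exp\Big(i\epsilon\sum_{\ell=0}^{J-1}s(a_\ell)\Big),\qquad
	\pi_a\triangleq\sum_{b<a}u_b.
\end{equation}
The points $\pi_a$ are the vertices of a Koch curve with angle $\epsilon$.

A block of level $k$ is a set of $4^k$ consecutive indices starting at a multiple of $4^k$. Its chord is the sum of its steps $u_a$. The chord equals $\nu^ke^{i\vartheta}$, where $\vartheta=\epsilon\sum_{\ell\ge k}s(a_\ell)$ is called the angle of the block. We record two facts.
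\begin{enumerate}[label=\roman*)]
	\item The angle of a block of level $j$ differs by at most $(k-j)\epsilon$ from that of the block of level $k$ containing it.
	\item The angles of two adjacent blocks of the same level differ by at most $2\epsilon$. Indeed, a carry turns digits $3$ into $0$, and $s(3)=s(0)$.
\end{enumerate}

For an interval of indices $I=[a,b)$, let $\Omega(I)\triangleq\sum_{a\le a'<b'<b}\omega(u_{a'},u_{b'})$. Set $\Phi(b)\triangleq\Omega([0,b))$. By bilinearity,
\begin{equation}\label{eq:area}
	\omega(\pi_a,\pi_b)=\Phi(b)-\Phi(a)-\Omega([a,b)).
\end{equation}
If $I$ is cut into consecutive pieces, then $\Omega(I)$ is the sum of $\Omega$ over the pieces, plus the sum of $\omega$ over the pairs of their chords taken in order. All blocks of level $k$ have the same value $\Omega_k$. Cutting such a block into four gives
\begin{equation}
	|\Omega_k|\le4|\Omega_{k-1}|+6\epsilon\nu^{2k-2}.
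\end{equation}
Since $\Omega_0=0$ and $\nu>3$, induction yields $|\Omega_k|\le2\epsilon\nu^{2k}$.

\subsection{Distances and areas}
Let $0\le a<b<4^J$, and choose $k$ with $4^k\le b-a<4^{k+1}$. Cut $I=[a,b)$ into its maximal blocks. There are at most six pieces of each level $j\le k$, and at least one piece has level $k-1$ or more.

The interval meets at most two blocks of level $k+1$, and they are adjacent. Take the angle of the first as a reference. By i) and ii), the angle of a piece of level $j$ deviates from it by at most $(k+3-j)\epsilon$. Let $U$ be the total length of the chords of the pieces. Let $V$ be the sum of these lengths, each multiplied by the absolute deviation of its angle. Then
\begin{equation}
	\frac{\nu^k}{4}\le U\le9\nu^k,\qquad
	V\le6\epsilon\nu^k\sum_{i\ge0}(i+3)3^{-i}\le32\epsilon\nu^k.
\end{equation}
Projecting on the reference direction and using $\cos y\ge1-|y|$, we get
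\begin{equation}\label{eq:dist}
	|\pi_b-\pi_a|\ge U-V\ge\frac{\nu^k}{8}.
\end{equation}
The value of $\omega$ on two chords is at most, in absolute value, the product of their lengths times the sum of their deviations. Hence
\begin{equation}\label{eq:areabound}
	|\Omega(I)|\le6\sum_{j\le k}2\epsilon\nu^{2j}+UV\le302\,\epsilon\nu^{2k}\le2\cdot10^4\,\epsilon\,|\pi_b-\pi_a|^2.
\end{equation}
By \eqref{eq:area}, \eqref{eq:areabound} and the choice of $\epsilon$,
\begin{equation}\label{eq:letter}
	\tan\varphi\,\big|\omega(\pi_a,\pi_b)-\Phi(b)+\Phi(a)\big|\le\frac12|\pi_b-\pi_a|^2.
\end{equation}
The expression inside the absolute value on the left is antisymmetric in $a$ and $b$, so \eqref{eq:letter} holds for all pairs of indices. The same estimates give $|\pi_b|\le9\nu^{J-1}\le3\nu^J$ and $|\pi_b-\pi_a|^2\ge|b-a|/256$.

\subsection{The code}
Take a largest type class of length $n$ over the $4^J$ points $\pi_a$. It has at least $4^{Jn}(n+1)^{-4^J}$ words. When \eqref{eq:letter} is summed over the coordinates of two words of the same type, the terms in $\Phi$ cancel. Thus \eqref{eq:adm} holds on the type class.

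The number of words at squared distance less than $n$ from a given word is at most
\begin{equation}
	e^n\Big(\max_a\sum_be^{-|\pi_b-\pi_a|^2}\Big)^n\le(513e)^n.
\end{equation}
A maximal $\sqrt n$-separated subset of the type class is therefore $(\varphi,9\nu^{2J})$-admissible, and its size has logarithm at least $n(J\log4-c)-o(n)$. For a general $L$, take the largest $J$ with $9\nu^{2J}\le L$, or a single point if there is none. This shows that $1/\log_2\nu$ is $\varphi$-attainable.

Finally, $\nu=4\cos^2(\epsilon/2)$ gives $\log_2\nu\le2-\epsilon^2/4$. Hence $1/\log_2\nu\ge\frac12+\epsilon^2/16$, and the lemma holds with $c_0=10^{-11}$.

\end{document}
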